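\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{exam}{Example}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{\Large\bf The minimum number of rainbow triangles\\ under a color degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $rt(n,\delta)$ be the minimum number of rainbow triangles in an edge-colored graph with $n$ vertices and minimum color degree at least $\delta>n/2$. Li, Ning, Shi and Zhang proved that $rt(n,\delta)\ge\frac16n\delta(2\delta-n)$, and Ning and Tian improved this for the smallest value of $\delta$. We treat every $\delta$. Write $D=n-\delta$ and $n=pD+r$ with $0\le r<D$. We prove that
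$rt(n,\delta)\ge\frac16n\delta(2\delta-n)+\frac16r(D^2-r^2)$,
with a further term $\frac12(p-1)D-1$ when $n\delta$ is odd, and that equality holds outside an explicit family of critical pairs $(n,\delta)$. For critical pairs we find the exact value once $D$ exceeds an absolute constant. The results also apply to triangles in uncolored graphs of given minimum degree, and they correct the value stated in the literature for $\delta=\frac{n+1}2$ and $n\equiv1\pmod4$.
\end{abstract}

\section{Introduction}\label{Sec:1}

All graphs are finite and simple, and edge-colorings need not be proper. The \emph{color degree} of a vertex is the number of colors on its edges, and $\delta^c(G)$ is the smallest color degree in an edge-colored graph $G$. A triangle is \emph{rainbow} if its edges have three different colors. We write $t(G)$ and $rt(G)$ for the numbers of triangles and rainbow triangles, $\overline G$ for the complement, $\Delta(G)$ for the maximum degree, and $x^+$ for $\max\{x,0\}$.

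The color degree that forces one rainbow triangle was found by H. Li; see also \cite{LNXZ14}.

\begin{theorem}[\cite{L13}]
Every edge-colored graph $G$ of order $n\ge3$ with $\delta^c(G)>n/2$ has a rainbow triangle.
\end{theorem}

For integers $n/2<\delta<n$, let $rt(n,\delta)$ be the minimum of $rt(G)$ over all edge-colored graphs of order $n$ with $\delta^c(G)\ge\delta$. X. Li, Ning, Shi and Zhang gave the first general bound on this function.

\begin{theorem}[\cite{LNSZ}]\label{Thm:LNSZ}
$rt(n,\delta)\ge\frac16n\delta(2\delta-n)$, with equality if $n-\delta$ divides $n$.
\end{theorem}

They asked about the threshold case $f(n)=rt(n,\lceil\frac{n+1}2\rceil)$. Ning and Tian \cite{NT} recently proved that $f(n)\ge\frac{n^2-1}8$ for odd $n$, and that $f(n)=\frac{n^2}4-1$ for even $n\ge6$.

Our aim is to find $rt(n,\delta)$ for every $\delta$. Put
\[
D=n-\delta,\qquad n=pD+r\ \ (0\le r<D),\qquad m=D+r,\qquad s=D-r,
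\]
so that $p\ge2$. Let $\omega=1$ if $n\delta$ is odd (equivalently, $m$ and $r$ are both odd), and $\omega=0$ otherwise. Define
\[
g_0=\frac{n\delta(2\delta-n)}6+\frac{r(D^2-r^2)}6,\qquad
g=g_0+\omega\left(\frac{(p-1)D}2-1\right).
\]
Call $(n,\delta)$ \emph{critical} if $m$ is odd and $m<5\lceil r/2\rceil$.

\begin{theorem}\label{Thm:Main1}
For all $n/2<\delta<n$ we have $rt(n,\delta)\ge g$. Equality holds whenever $(n,\delta)$ is not critical.
\end{theorem}

For instance, if $\delta\le 2n/3$ then $g_0=\frac12\delta(n-\delta)(2\delta-n)$, which is $3(n-\delta)/n$ times the bound of Theorem \ref{Thm:LNSZ}. No pair with $\delta<(5n-3)/8$ is critical.

For a critical pair write $s=2q+1$ and $r=2h+\omega$. Either $2m<5r$ or $2m-5r\in\{1,3\}$, and we put
\[
\tau_1=\begin{cases}h(h+\omega-q-1)&\text{if }2m<5r,\\ \lfloor r/4\rfloor^2&\text{if }2m-5r\in\{1,3\}.\end{cases}
\]
If $q=0$, put $\tau_2=\infty$. Otherwise let $\rho\in\{0,\dots,q-1\}$ be the residue of $h$ modulo $q$, and put
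\[
\tau_2=2q(r+q)-h+2\rho(q-\rho)-\omega\max\{q,\,3\rho+2-q\}.
\]

\begin{theorem}\label{Thm:Main2}
Every critical pair satisfies $rt(n,\delta)\le g+\min\{\tau_1,\tau_2\}$. There is an absolute constant $D_0$ such that equality holds whenever $n-\delta\ge D_0$.
\end{theorem}

Both terms are needed: for large $D$ the minimum is $\tau_2$ if $1\le q\le D/15$, and $\tau_1$ if $q\ge D/12$. Together, the two theorems determine $rt(n,\delta)$ for all but finitely many values of $n-\delta$, and up to an absolute additive constant in every case. At the threshold they give the following. (The only critical threshold pair is $(5,3)$, where $\tau_1=0$.)

\begin{cor}\label{Cor:f}
For odd $n\ge3$, we have $f(n)=\frac{n^2-1}8$ if $n\equiv3\pmod4$, and $f(n)=\frac{n^2+2n-11}8$ if $n\equiv1\pmod 4$.
\end{cor}

\begin{rem}
In \cite{NT} the equality $f(n)=\frac{n^2-1}8$ is stated for all odd $n$, with the upper bound quoted from \cite{LNSZ}. The construction in the arXiv version of \cite{LNSZ} needs a perfect matching on $\frac{n+1}2$ vertices, so it exists only for $n\equiv3\pmod4$. By Corollary \ref{Cor:f}, the equality fails for every $n\ge9$ with $n\equiv1\pmod4$; for example, $f(9)=11$. The lower bounds of \cite{NT} are unaffected.
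\end{rem}

We now describe the extremal graphs. Each has $\omega$ vertices of degree $\delta+1$, and all its other degrees equal $\delta$. We give the edges distinct colors, except that if $\omega=1$, we choose a triangle through the vertex of degree $\delta+1$ and give its two edges at that vertex the same color. Then $\delta^c(G)=\delta$ and $rt(G)=t(G)-\omega$. The stated values of $rt(G)$ are checked in Sections \ref{Sec:2} and \ref{Sec:4}.

\begin{exam}\label{Ex:1}
Let $H$ have $m$ vertices, $\omega$ of degree $r+1$ and the rest of degree $r$. Let $G$ be the join of $H$ and $p-1$ independent sets of size $D$. Then $rt(G)=g+t(H)$. We choose $H$ as follows.

(a) \emph{For non-critical pairs, $t(H)=0$.} If $m$ is even, take an $r$-regular bipartite graph. Let $m$ be odd and $i=\lceil r/2\rceil$. If $m\ge6i$, take the circulant graph on $\mathbb Z_m$ with differences $\pm1,\pm3,\dots,\pm(2i-1)$. If $m=5i+j$ with $0\le j<i$, take the blow-up of $C_5$ with classes $A_0,\dots,A_4$ of sizes $i-j,i,i+j,i+j,i$, and thin the pair $A_2A_3$ to an $i$-regular bipartite graph. Both graphs are triangle-free and $2i$-regular.

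If $r$ is odd, delete a matching that misses just one vertex. It exists in the circulant, which is Hamiltonian. In the blow-up, match $(i-j-1)/2$ vertices of $A_0$ into each of $A_1$ and $A_4$. Then match the rest of $A_1\cup A_4$ to the ends of some edges of a perfect matching of $A_2A_3$, and keep the other edges of that matching.

(b) \emph{For critical pairs with $2m<5r$, $t(H)=\tau_1$.} Choose $h$ vertices on each side of $K_{r+q,r+q}$. Delete a $(q+1)$-regular bipartite graph on the chosen vertices and a $q$-regular one on the others. Join a new vertex to the $2h$ chosen vertices and to $\omega$ further vertices.

(c) \emph{For critical pairs with $2m-5r\in\{1,3\}$, $t(H)=\tau_1$.} Let $j=\lfloor r/4\rfloor$. If $(r,m)=(4j+1,10j+3)$, take the blow-up of $C_5$ with class sizes $2j,2j+1,2j+1,2j,2j$. If $(r,m)=(4j+3,10j+9)$, use the sizes $2j+1,2j+1,2j+2,2j+2,2j+2$ and delete a perfect matching of $A_3A_4$. Join a new vertex to all of $A_4$, to $j$ vertices of $A_1$ and to $j+1$ vertices of $A_2$. Delete a matching of size $j$ between the last two sets.
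\end{exam}

\begin{exam}\label{Ex:2}
Let $(n,\delta)$ be critical with $q\ge1$. We describe $\overline G$. Start with disjoint cliques $V_1,V_2,V_3$ of sizes $D-q,D-q,D-1$, and $p-2$ copies of $K_D$. In each of $V_1$ and $V_2$, give $\lfloor h/q\rfloor+1$ vertices $q$ neighbors each in $V_3$, and give one special vertex $\rho$ neighbors in $V_3$, using no vertex of $V_3$ twice. Each of $V_1,V_2$ has at least $q$ remaining vertices. By the Gale--Ryser theorem we can add a bipartite graph between $V_1$ and $V_2$ with degree $q$ at the remaining vertices, $q-\rho$ at the special vertices, and $0$ elsewhere.

If $\omega=1$, one vertex of $V_3$ is unused, and there is a second version. Join this vertex to the special vertex of $V_2$, and replace $q-\rho$ by $q-\rho-1$. The better available version has $rt(G)=g+\tau_2$.
\end{exam}

Several ingredients come from earlier work. Ning and Tian \cite{NT} combined a count of equally colored pairs of edges with Goodman's identity \cite{G59} and Chase's theorem \cite{C20}, and we start in the same way. We use Chase's argument in the form given by Chen, Gong, Lu, Tu and Yuan \cite{CGLTY} (see also \cite{CD}), from which the bound $g_0$ follows quickly. Most of our work goes into the parity term and Theorem \ref{Thm:Main2}.

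For uncolored graphs, Lo \cite{Lo12} introduced the join in Example \ref{Ex:1}, conjectured the bound $g_0$, and treated $\delta\le4n/5$; Chase \cite{C20} pointed out the link with his theorem. Regular graphs as in (a) were constructed in \cite{CT,CJK}. For even $r$, the graph in (b) is Lo's, and for large $m$ it minimizes $t(H)$ among $r$-regular graphs \cite{Lo09,HHMX}. Our use of a maximum cut and of blow-ups of $C_5$ follows these two papers. Example \ref{Ex:2} with $q=1$ and $\omega=0$ appears in \cite{CGLTY}.

Section \ref{Sec:2} proves Theorem \ref{Thm:Main1}. Section \ref{Sec:3} develops stability tools that are uniform in $p$. Section \ref{Sec:4} gives exact estimates near the critical constructions, and Section \ref{Sec:5} completes the proof of Theorem \ref{Thm:Main2}. The last section contains uncolored consequences and the case that remains open.

\section{Counting rainbow triangles through the complement}\label{Sec:2}

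Fix $D\ge1$. For a vertex $v$ of a graph $M$, let $N[v]$ be its closed neighborhood, and put
\[
d_v=|N[v]|,\qquad\lambda_v=D-d_v,\qquad\Lambda=\Lambda(M)=\sum_v\lambda_v .
\]
Call $M$ \emph{admissible} if all $\lambda_v\ge0$, and \emph{full} if all $\lambda_v=0$. A full subgraph of an admissible graph is a union of components. In statements about an admissible graph we write its order as $n=pD+r$, now allowing any $p\ge0$, and we put $s=D-r$ and $F(n)=pD^3+r^3$.

Let $T(M)$ count the ordered triples of vertices any two of which are equal or adjacent. The \emph{deficit} of $M$ is $\df(M)=F(n)-T(M)$. Inclusion--exclusion gives Goodman's identity in the form
\begin{equation}\label{eq:good}
6t(\overline M)+T(M)=n^3-3\sum_vd_v(n-d_v).
\end{equation}
In particular,
\begin{equation}\label{eq:p1}
\df(M)=6t(\overline M)+3\sum_v\lambda_v(s-\lambda_v)\qquad\text{if }p=1.
\end{equation}

\begin{lemma}\label{Lem:red}
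Let $G$ have order $n$ and $\delta^c(G)\ge\delta>n/2$. Put $M=\overline G$ and $k=2\delta-n$. Then $M$ is admissible, $\Lambda\equiv\omega\pmod2$, and
\[
rt(G)\ge g_0+\frac{\df(M)}6+\frac{k-1}2\Lambda .
\]
Equality holds for the edge-colored graphs of Examples \ref{Ex:1} and \ref{Ex:2}.
\end{lemma}

\begin{proof}
The degree of $v$ in $G$ is $\delta+\lambda_v$, which gives the first two assertions. If the color classes at $v$ have sizes $c_i$, then $\sum(c_i-1)\le\lambda_v$, so $\sum\binom{c_i}2\le\binom{\lambda_v+1}2$. Hence $rt(G)\ge t(G)-\sum_v\binom{\lambda_v+1}2$, with equality in the examples. Since $d_v(n-d_v)=D\delta-k\lambda_v-\lambda_v^2$, identity \eqref{eq:good} gives
\[
6t(G)-3\sum_v\lambda_v(\lambda_v+1)=\delta^3+D^3-T(M)+3(k-1)\Lambda .
\]
Finally, $\delta^3+D^3-F(n)=6g_0$.
\end{proof}

The next lemma is from \cite{CGLTY}. We include its short proof.

\begin{lemma}[\cite{CGLTY}]\label{Lem:avg}
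Every admissible graph $M$ satisfies $\df(M)\ge0$ and
\[
\sum_v\bigl(\df(M-N[v])+L(d_v)\bigr)\le n\df(M),
\]
where
\[
L(d)=F(n)-F(n-d)-d^3=\begin{cases}3rd(r-d)&\text{if }d\le r,\\3(D+r)(D-d)(d-r)&\text{if }r<d\le D.\end{cases}
\]
\end{lemma}

\begin{proof}
The inequality for the sum is equivalent to $\sum_v(T(M)-T(M-N[v]))\le\sum_vd_v^3$. Given an ordered quadruple of vertices, join two of its four positions if their entries are equal or adjacent. Summed over all quadruples, four times the right side counts the positions of degree $3$. Four times the left side counts the non-isolated positions whose removal leaves a triangle. Positions of the second kind occur only in a triangle with a pendant edge, in $K_4$ minus an edge, and in $K_4$. These graphs have respectively $1$, $2$ and $4$ positions of each kind, which proves the inequality. Since $L\ge0$, induction on $n$ gives $\df(M)\ge0$.
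\end{proof}

The parity term comes from the following description of graphs with very small deficit.

\begin{lemma}\label{Lem:gap}
If $M$ is admissible and $\df(M)<3(s-1)$, then $M$ has a full subgraph with at least $pD$ vertices.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $p=0$ is trivial. If some $d_v\le r$, then
\[
T(M)-T(M-v)\le d_v^3-(d_v-1)^3\le F(n)-F(n-1).
\]
So $\df(M-v)\le\df(M)$, and induction applies to $M-v$. Assume therefore that all $d_v>r$. If $p=1$, then \eqref{eq:p1} shows that $M$ is full.

Let $p\ge2$. By Lemma \ref{Lem:avg}, some $v$ satisfies $\df(M-N[v])+L(d_v)\le\df(M)$. The formula for $L$ forces $d_v=D$. By induction, $M-N[v]$ has a full subgraph $S$ of order $(p-1)D+r'$, where $0\le r'\le r$. The graph $M-S$ has order $D+r-r'$. Moreover $\df(M-S)\le\df(M)$, because $\df(S)\ge0$ and $r'^3+(r-r')^3\le r^3$. By induction, $M-S$ has a full subgraph of order at least $D$, and we add it to $S$.
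\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm:Main1}.}
Since $k+s=(p-1)D$, we have $g=g_0+\omega(\frac{k-1}2+\frac{s-1}2)$. Components $K_D$ do not affect the deficit. So by \eqref{eq:p1}, the complement of the graph in Example \ref{Ex:1} has deficit $6t(H)+3\omega(s-1)$, and Lemma \ref{Lem:red} gives $rt(G)=g+t(H)$. This proves the upper bound.

Now let $G$ be any edge-colored graph of order $n$ with $\delta^c(G)\ge\delta$, and let $M=\overline G$. Lemmas \ref{Lem:red} and \ref{Lem:avg} give $rt(G)\ge g$ unless $\omega=1$ and $\df(M)<3(s-1)$. In that case $\Lambda$ is odd, so some vertex $w$ lies outside the full subgraph given by Lemma \ref{Lem:gap}. Then $d_w\le r$ and $\Lambda\ge s$. If $k\ge2$, then $(k-1)\Lambda\ge(k-1)+(s-1)$ and we are done.

Let $k=1$. Then $n=2D+1$, the vertex $w$ is adjacent in $G$ to all others, and $G-w$ is $D$-regular. Every vertex other than $w$ has degree $\delta$, so its edges have distinct colors. Hence all triangles of $G-w$ are rainbow, and each of the $D^2$ triangles $wxy$ is rainbow unless $wx$ and $wy$ have the same color.

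Group the neighbors of $w$ by the color of their edge to $w$, and let $C_1,C_2,\dots$ be the groups of size at least $2$. Then $\sum(|C_i|-1)\le D-1$. Since $x^2/(x-1)$ increases for $x\ge2$, we get $\sum|C_i|^2\le D^2$. By Mantel's theorem, $G[C_i]$ has at most $|C_i|^2/4+t(G[C_i])$ edges. Therefore
\[
rt(G)\ge D^2-\tfrac14\sum_i|C_i|^2\ge\tfrac34D^2\ge\tfrac12D^2+D-1=g.\tag*{$\blacksquare$}
\]

\section{Partitions into near-cliques}\label{Sec:3}

From now on $M$ is admissible. Asymptotic notation refers to a sequence of graphs with $D\to\infty$, and error terms are uniform over vertices and classes. We place no restriction on $p$.

Consider a partition of $V(M)$ into a class $W$, possibly empty, and classes $V_j$ with union $R$. Put $s_j=D-|V_j|$ and $\nu=\sum_j(-s_j)^+$. Let $\beta_R$ be the number of non-adjacent pairs inside the classes $V_j$. For $v\in W$, let $x_{vj}$ be its number of neighbors in $V_j$. For $v\in V_j$, put $s_v=s_j$, let $b_v=|V_j\setminus N[v]|$, and let $c_v=|N[v]\setminus V_j|$. Thus
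\begin{equation}\label{eq:c}
0\le c_v=s_v+b_v-\lambda_v .
\end{equation}
Let $Q_v$ count the ordered pairs of equal or adjacent vertices in $N[v]\setminus V_j$, and define
\[
2\kappa_v=b_v(|V_j|-b_v)+s_v^2-Q_v,\qquad
\psi(x)=(D-x)^3+3(D-x)x^2=\tfrac12\bigl(D^3+(D-2x)^3\bigr).
\]
From $Q_v\le c_v^2$ and \eqref{eq:c} we get
\begin{equation}\label{eq:kappa}
2\kappa_v\ge b_v(D-3s_v-2b_v)+\lambda_v(2c_v+\lambda_v).
\end{equation}

\begin{lemma}\label{Lem:part}
$\displaystyle T(M)\le T(M[W])+3\sum_{v\in W}\sum_jx_{vj}^2+\sum_j\psi(s_j)-6\sum_{v\in R}\kappa_v$.
\end{lemma}

\begin{proof}
A triple not contained in one class either has an entry in $R$ whose class contains neither of the other entries, or has one entry in $W$ and two in the same $V_j$. Such triples contribute at most $3\sum_{v\in R}Q_v+3\sum_{v\in W}\sum_jx_{vj}^2$. By \eqref{eq:good}, $T(M[V_j])\le|V_j|^3-3\sum_{v\in V_j}b_v(|V_j|-b_v)$. Add these bounds.
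\end{proof}

We use the following device several times. Let $B$ be a graph with $\beta=o(D^2)$ edges and degrees $b_v=O(D)$. Let $\eta\to0$ so slowly that $\beta=o(\eta^2D^2)$, and that any previously fixed error $o(D^2)$ is $o(\eta D^2)$. Call $v$ \emph{heavy} if $b_v\ge\eta D$, and \emph{light} otherwise. There are $o(\eta D)$ heavy vertices, so all but $o(b_v)$ edges at a heavy vertex $v$ lead to light vertices. Writing $\beta^\circ$ for the degree sum of the light vertices, we obtain
\begin{equation}\label{eq:heavy}
\sum_{v\text{ heavy}}b_v\le(1+o(1))\beta,\qquad\beta^\circ\ge(1-o(1))\beta,\qquad\sum_vb_v^2\le(\Delta(B)+o(D))\beta .
\end{equation}
If $B$ consists of the non-adjacent pairs inside the classes $V_j$, then $b_v\ge-s_v$ by \eqref{eq:c}, and so
\begin{equation}\label{eq:light}
\beta^\circ\ge(1-o(1))\max\{\beta_R,\nu D\}.
\end{equation}

\begin{lemma}\label{Lem:R}
Suppose that $\sum_j|s_j|=o(D)$ and $\beta_R=o(D^2)$. Suppose also that every $v\in R$ has at most $D-b_v+o(D)$ neighbors in each other class, including $W$. Then
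\[
\sum_{v\in R}\kappa_v\ge(\tfrac12-o(1))D\max\{\beta_R,\nu D\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:c}, only $o(D^2)$ edges join different classes. Hence $Q_v\le b_v(D-b_v)+o(D^2)$, and $\kappa_v\ge-o(D^2)$ for every $v\in R$. For heavy $v$ this gives $\kappa_v\ge-o(D)b_v$. For light $v$, \eqref{eq:kappa} gives $\kappa_v\ge(\frac12-o(1))Db_v$. Now sum and use \eqref{eq:light}.
\end{proof}

\begin{lemma}\label{Lem:near}
If $n\ge2D$ and $\df(M)=o(D^3)$, then some set of $D$ vertices contains only $o(D^2)$ non-adjacent pairs.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:avg}, some closed neighborhood can always be deleted without raising the deficit. So we may assume $n<3D$. Suppose that, along a subsequence, every $D$-set contains $\Omega(D^2)$ non-adjacent pairs. Then no induced subgraph $M'$ of deficit $o(D^3)$ has order $n'=iD+o(D)$ with $i$ a positive integer. Otherwise $T(M')=n'D^2-o(D^3)$, and some closed neighborhood would contain $D^2-o(D^2)$ ordered adjacent pairs.

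Let $M'$ be an induced subgraph of order at least $D$ and deficit $o(D^3)$, and let $r'$ be the residue of its order modulo $D$. We have just seen that $r'$ and $D-r'$ are $\Omega(D)$. Work inside $M'$. By Lemma \ref{Lem:avg}, all but $o(D)$ vertices satisfy $\df(M'-N[v])+L(d_v)=o(D^3)$. For these vertices $d_v$ is within $o(D)$ of $0$, $r'$ or $D$. The value $r'$ is excluded by the first paragraph, applied to $M'-N[v]$. Also, only $o(D)$ vertices have $d_v\le r'/2$, since deleting $x\le r'/4$ of them lowers $F$ by at least $3x(3r'/4)^2$ and $T$ by at most $3x(r'/2)^2$. Thus $\Lambda(M')=o(D^2)$.

Apply this to $M$, and to $M-N[v]$ for a vertex with $d_v=D-o(D)$ and $\df(M-N[v])=o(D^3)$. At most $\Lambda(M-N[v])=o(D^2)$ edges leave $N[v]$. As $\Lambda(M)=o(D^2)$, the set $N[v]$ contains $o(D^2)$ non-adjacent pairs. Extending it to a $D$-set gives a contradiction.
\end{proof}

The next lemma removes a near-clique and charges its imperfections to the deficit. This keeps errors from accumulating when $p$ is large.

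\begin{lemma}\label{Lem:peel}
Fix $c>0$. Suppose that $n\ge2D$, $r\ge s\ge cD$ and $\df(M)=o(D^3)$. For large $D$ there is a set $K$, of size $D-\sigma$ and with $\beta$ non-adjacent pairs, such that
\[
\df(M-K)\le\df(M)-c^2D(\beta+D|\sigma|).
\]
\end{lemma}

\begin{proof}
Take a set $K_0$ from Lemma \ref{Lem:near}; only $o(D^2)$ edges leave it. Let $K$ consist of the vertices with more than $s$ neighbors in $K_0$. Then $K$ and $K_0$ differ in $o(D)$ vertices, so $\sigma=o(D)$ and $\beta=o(D^2)$. Use the partition with $V_1=K$ and $W=V(M)\setminus K$. We have $b_v\le r+o(D)$ on $K$, and $x_{v1}\le s+o(D)$ on $W$.

Put $\Gamma=\beta+D|\sigma|$. Since $F(n)-F(n-|K|)=D^3+r^3-(r+\sigma)^3$, Lemma \ref{Lem:part} and \eqref{eq:kappa} give
\[
\tfrac13\bigl(\df(M)-\df(M-K)\bigr)\ge(D^2-r^2)\sigma+\sum_{v\in K}b_v(D-2b_v)-\sum_{v\in W}x_{v1}^2-o(D)\Gamma .
\]
We estimate the two sums up to $o(D)\Gamma$. By \eqref{eq:heavy}, the first is at least $D\beta^\circ-(r-s)\beta^\circ=2s\beta^\circ$. For the second, note that $O(\Gamma)$ edges leave $K$, and that each vertex has $o(D)$ heavy neighbors. So the second sum is at most $s\sum_{v\text{ light}}c_v$, which by \eqref{eq:c} is at most $s(\sigma D+\beta^\circ)$. The right side is therefore at least $s(r\sigma+\beta^\circ)-o(D)\Gamma$. By \eqref{eq:light}, this is at least $(\frac{s^2}{2D}-o(D))\Gamma$ for either sign of $\sigma$.
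\end{proof}

\section{Exact estimates near the critical constructions}\label{Sec:4}

In this section and the next, $(n,\delta)$ is critical. Then
\[
D=r+2q+1,\qquad q\le D/6,\qquad h+q=\tfrac12(D-1-\omega).
\]
Let $M=\overline G$, where $G$ has order $n$ and $\delta^c(G)\ge\delta$, and put
\[
\Phi=\frac{\df(M)}6+\frac{r-1}2(\Lambda-\omega).
\]
As $k\ge r$, Lemma \ref{Lem:red} gives $rt(G)\ge g+\Phi-\omega q$, with equality in the examples.

Take a partition $V(M)=V_1\cup\dots\cup V_{p+1}$, with $s_i,s_v,b_v,c_v$ defined as before. Thus $\sum s_i=s$. Put $W=V_1\cup V_2$, $R=V(M)\setminus W$ and $l=s_1-s_2$. Let $B$ be the graph of non-adjacent pairs inside the classes, with $\beta=\beta_1+\beta_2+\beta_R$ edges. For $v\in W$ write $c_v=y_v+z_v$, where $z_v$ counts its neighbors in $R$, and put $u_v=z_v+\lambda_v$. For $i=1,2$, let $U_i$ and $Z_i$ be the sums of $u_v$ and $z_v$ over $V_i$. Let $\Lambda_R=\sum_{v\in R}\lambda_v$.

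In Lemma \ref{Lem:part}, use $\sum_jx_{vj}^2\le z_v^2$ and $T(M[W])\le T(M[V_1])+T(M[V_2])+3\sum_{v\in W}y_v^2$. Since $y_v^2+z_v^2=c_v^2-2y_vz_v$, the computation behind \eqref{eq:kappa} gives
\begin{equation}\label{eq:fine}
\Phi\ge\Psi+\frac12\sum_vb_v(D-3s_v-2b_v)+\frac{r-1}2(\Lambda-\omega)+Y,
\end{equation}
where
\[
\Psi=\frac16\Bigl(F(n)-\sum_i\psi(s_i)\Bigr),\qquad
Y=\sum_v\lambda_v\Bigl(c_v+\frac{\lambda_v}2\Bigr)+\sum_{v\in W}y_vz_v\ge0 .
\]
Put $\Psi_3=2q(r+q)-r/2$. Direct substitution shows that
\begin{equation}\label{eq:psi}
\Psi=\begin{cases}-\frac12rl^2&\text{if }(s_3,s_4,\dots)=(0,0,\dots),\\[2pt]
\Psi_3-\frac12(r+1)l^2&\text{if }(s_3,s_4,\dots)=(1,0,\dots).\end{cases}
\end{equation}
Counting the edges between $V_1$ and $V_2$ from both sides gives
\begin{equation}\label{eq:bal}
l(D-s_1-s_2)=2\beta_2-2\beta_1+U_1-U_2 .
\end{equation}

In Example \ref{Ex:2} the classes are cliques and no triangle of $M$ meets three classes, so \eqref{eq:fine} is an equality. Its two versions have $\Phi=\Psi_3+Y$ with
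\begin{equation}\label{eq:Y}
Y=2\rho(q-\rho)+\tfrac\omega2,\qquad\text{and, if $\omega=1$,}\qquad Y=q-\tfrac12+(2\rho+1)(q-1-\rho).
\end{equation}
The smaller available value gives $\Phi=\omega q+\tau_2$. Together with Example \ref{Ex:1}, this proves the upper bound in Theorem \ref{Thm:Main2}.

For the lower bound we assume, until the end of Section \ref{Sec:5}, that there is a sequence of graphs with $D\to\infty$ and
\begin{equation}\label{eq:contra}
\Phi<\omega q+\min\{\tau_1,\tau_2\}.
\end{equation}
For large $D$ we have $\tau_1\le h(h+\omega-q-1)$ in both cases of its definition. Hence
\begin{equation}\label{eq:up}
\Phi\le h(h-q)+O(D),\qquad\text{and}\qquad\Phi\le\Psi_3+\tfrac12(q^2+1)\quad\text{if }q\ge1 .
\end{equation}
In particular, $\df(M)=O(D^2)$ and $\Lambda\le D/2+O(1)$.

\begin{lemma}\label{Lem:three}
If $1\le q\le D/12$, there is no partition with $(s_1,s_2,\dots)=(q,q,1,0,\dots,0)$ and $\beta\le D/20$.
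\end{lemma}

\begin{proof}
Suppose there is one, and put $\mu=\beta+(\Lambda-\omega)/2$. Since $\sum b_v^2\le\beta(\beta+1)$, inequality \eqref{eq:fine} gives $\Phi\ge\Psi_3+8q\mu+Y$.

For an integer $x$ with residue $\bar x$ modulo $q$, let $\pi(x)=\bar x(q-\bar x)$. This function is even and satisfies $\pi(x)\le q|x|$. It is also subadditive: use concavity if $\bar x+\bar y\le q$, and pass to $-x,-y$ otherwise. For $v\in W$ we have $y_v+z_v=q+b_v-\lambda_v$. Considering $z_v\le q$ and $z_v>q$ separately, we get $y_vz_v\ge\pi(z_v)-q(b_v+\lambda_v)$. Thus
\[
Y\ge\pi(Z_1)+\pi(Z_2)-q(2\beta+\Lambda).
\]
An edge between two classes of $R$ has an end with $s_v=0$, so by \eqref{eq:c} there are at most $2\beta_R$ such edges. Summing \eqref{eq:c} over $R$ gives $|Z_1+Z_2-(D-1)|\le2\beta_R+\Lambda_R$. With \eqref{eq:bal}, this yields $|Z_i-(h+q)|\le\mu+\omega$ for $i=1,2$. Therefore
\[
Y\ge2\rho(q-\rho)-q(4\mu+3\omega).
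\]
Comparing with \eqref{eq:Y}, we contradict \eqref{eq:contra} unless $\mu=0$ and $\omega=1$.

In that case $B$ is empty and exactly one vertex $w$ has $\lambda_w=1$. By \eqref{eq:c}, $w\in V_1\cup V_2\cup V_3$. If $w\in V_3$, then $Z_1=Z_2=h+q$ and $Y\ge2\rho(q-\rho)+\frac12$. Otherwise say $w\in V_1$. Then $Z_1=h+q$ and $Z_2=h+q+1$. Since
\[
y_wz_w=z_w(q-1-z_w)=\tfrac12\bigl(\pi(z_w)+\pi(z_w+1)-q+1\bigr),
\]
subadditivity gives $\sum_{v\in V_1}y_vz_v\ge\frac12(\pi(Z_1)+\pi(Z_1+1)-q+1)=\rho(q-1-\rho)$. The sum over $V_2$ is at least $\pi(Z_2)=(\rho+1)(q-1-\rho)$, and $c_w+\frac12=q-\frac12$. In both cases $Y$ is at least one of the values in \eqref{eq:Y}, contrary to \eqref{eq:contra}.
\end{proof}

\begin{lemma}\label{Lem:two}
There is no partition with $s_j=0$ for $j\ge3$ and $\beta=o(D^2)$ in which some vertex $w$ of maximum degree in $B$ satisfies one of the following:
\begin{itemize}
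\item[\rm(a)] $b_w>h$, $w\in W$ and $2b_w-r\le u_w\le D/4$;
\item[\rm(b)] $b_w\le h$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose there is one, and put $\phi(x)=x(r-q-x)$. To contradict \eqref{eq:contra} it suffices to show that
\begin{equation}\label{eq:goal}
\Phi+\tfrac r2\ge\phi(h)+\omega(q+\tfrac12).
\end{equation}
The number $l$ is odd, and we may assume $l\ge1$. Since $Z_1+Z_2\le2\beta_R-\Lambda_R$, identity \eqref{eq:bal} gives
\begin{equation}\label{eq:bal2}
lr+4\beta_1+2U_2+2\Lambda_R\le2\beta+\Lambda .
\end{equation}
So $l=o(D)$ and $rl^2=o(D)(\beta+\Lambda)$. Let $\beta'=\beta-b_w$ and $\Delta'=\Delta(B-w)$. By \eqref{eq:heavy} applied to $B-w$, we have $\sum b_v^2\le b_w^2+b_w+(\Delta'+o(D))\beta'$. Hence \eqref{eq:fine} gives
\begin{equation}\label{eq:two}
\Phi+\tfrac12rl^2\ge b_w(D-3s_w-1-b_w)+(D-3q-\Delta'-o(D))\beta'+\tfrac{r-1}2(\Lambda-\omega)+Y .
\end{equation}
The first term on the right equals $\phi(b_w)$ if $s_w=q$.

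(a) Write $b_w=h+e$, so $1\le 2e-1\le u_w\le D/4$. The function $u(q+b_w-u)$ increases for $u\le D/4$. Therefore
\begin{equation}\label{eq:star}
\phi(b_w)+u_w(q+b_w-u_w)-\phi(h)\ge(2e-1)(q+h-e+1)-e(q+e)\ge q+1 .
\end{equation}
For the last step, the middle expression is $h-1$ if $e=1$, and it is at least $(e+1)(\frac38D-1)-e(\frac7{24}D+1)$ if $e\ge2$.

We have $Y\ge u_wy_w=u_w(s_w+b_w-u_w)$ and $s_w=q+o(D)$. Also $\Delta'\le b_w\le\frac58D-q$, so the coefficient of $\beta'$ in \eqref{eq:two} is at least $D/25$. Comparing \eqref{eq:two} and \eqref{eq:star} with \eqref{eq:up}, we find that $\beta'+\Lambda=o(D)$. The right side of \eqref{eq:bal2} is then at most $r+D/4+o(D)$, so $l=1$ and $w\in V_2$. Now $s_w=q$, and \eqref{eq:goal} follows from \eqref{eq:two} and \eqref{eq:star}.

(b) Write $b_w=h-e$ with $e\ge0$. As $\Delta'\le b_w$, inequality \eqref{eq:two} gives
\[
\Phi\ge(h-q+e-o(D))\beta+h\Lambda-o(D^2).
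\]
Here $h-q\ge D/6-1$, and $\beta+\Lambda/2\ge lh$ by \eqref{eq:bal2}. So \eqref{eq:up} forces $l=1$, $\beta=h+o(D)$ and $e+\Lambda=o(D)$. Then $\Delta'\le\beta'=o(D)$. By \eqref{eq:bal2}, $w\notin V_1$, so $s_w\le q$.

Put $\mu=\beta'+(\Lambda-\omega)/2$; by \eqref{eq:bal2}, $\mu\ge e$. Since $\phi(h-e)=\phi(h)+e(q-e-\omega)$, inequality \eqref{eq:two} gives
\[
\Phi+\tfrac r2\ge\phi(h)+(\tfrac12-o(1))D\mu+Y .
\]
This proves \eqref{eq:goal} if $\mu\ge1$ or $\omega=0$. Otherwise \eqref{eq:bal2} forces $U_2=\Lambda_R=0$. The vertex with $\lambda_v=1$ then lies in $V_1$ and has $c_v\ge q$. So $Y\ge q+\frac12$, and \eqref{eq:goal} holds again.
\end{proof}

\begin{lemma}\label{Lem:five}
Let $a=m/5$. Let $H$ be a graph on $m$ vertices, with degrees $r+u_v\ge r$, that differs in $o(a^2)$ pairs from a balanced blow-up of $C_5$. Put $U=\sum u_v$.
\begin{itemize}
\item[\rm(a)] If $2m<5r$, then $t(H)\ge(\frac34-o(1))a^2$.
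\item[\rm(b)] If $2m-5r\in\{1,3\}$ and $t(H)+\frac a2U\le(\frac14+o(1))a^2$, then $t(H)+\frac a{10}(U-1)\ge\lfloor r/4\rfloor^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Adjacency in this proof refers to $H$. Let $A_0,\dots,A_4$ be the classes, with indices modulo $5$. Call an edge \emph{bad} if it does not join consecutive classes. Call a non-adjacent pair \emph{missing} if it lies in consecutive classes. Simultaneously move each vertex to a class $A_i$ that maximizes its number of neighbors in $A_{i-1}\cup A_{i+1}$. Only $o(a)$ vertices move, so still $|A_i|=a+o(a)$, and there are $o(a^2)$ bad edges and missing pairs.

Let $B$ now be the graph of bad edges, with $\beta$ edges and degrees $b_v$. Since $r\ge2a-1$, a light vertex of $A_i$ is adjacent to all but $o(a)$ vertices of $A_{i-1}\cup A_{i+1}$. So a bad edge with light ends lies in at least $(1-o(1))a$ triangles with three light vertices and no other bad edge. This bound doubles if its ends lie in the same class.

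(a) Let $\theta a$ be the maximum, over $i$, of the number of light vertices in $A_i$ that have a bad edge to a light vertex. Then there are at least $(\theta-o(1))a^2$ triangles with three light vertices, so assume $\theta\le\frac34$. Choose $v_i$ independently and uniformly among the other light vertices of $A_i$. With probability $1-o(1)$, all pairs $v_iv_{i+1}$ are edges. As $5r>2m$, some vertex is adjacent to three of the $v_i$. One of these three edges is bad, so this vertex is heavy. Two of the three $v_i$ are consecutive. Hence at least $((1-\theta)^2-o(1))a^2$ triangles contain a heavy vertex. Finally, $\theta+(1-\theta)^2\ge\frac34$.

(b) \emph{Step 1: triangles at one vertex.} Let $w\in A_0$ have $n_i$ neighbors in $A_i$, where $n_1\le n_4$ by symmetry. Put $P=n_0+n_3$, so $b_w=P+n_2$, and put $S=\sum n_in_{i+1}$. Up to errors $o(a)$ we have
\[
n_i\le a,\qquad\textstyle\sum n_i\ge2a,\qquad n_2\le n_1,\qquad P\le n_1+n_4 .
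\]
We claim that, up to errors $o(a^2)$,
\begin{equation}\label{eq:prof}
S\ge P(n_2+n_4)+n_1n_2\ge b_w\max\{n_1,\,a-b_w,\,a/2\}.
\end{equation}
By compactness we may ignore the errors. Since $n_1\ge a-b_w$, only the bound $ab_w/2$ in the case $n_1<a/2$ needs proof. It is equivalent to
\[
P\,(n_2+n_4-\tfrac a2)\ge n_2(\tfrac a2-n_1).
\]
If $n_4\ge a/2$, this follows from $P\ge a-n_1-n_2\ge\frac a2-n_1$. If $n_4<a/2$, then $n_2\le a/2\le P\le a$ and $n_2+n_4\ge2a-P-n_1\ge a-n_1$, and it follows again.

A heavy vertex $w$ forms at least $S-o(ab_w)$ triangles with two light vertices. Adding the triangles on bad edges with light ends, we obtain
\begin{equation}\label{eq:tH}
t(H)\ge(1-o(1))\,\beta\max\{a-\Delta(B),\,a/2\}.
\end{equation}
In particular, $\beta=O(a)$.

\emph{Step 2: almost all bad edges meet one vertex.} Put $e_i=|A_{i-1}|+|A_{i+1}|-r$ and $E=\sum e_i=2m-5r$. A vertex $v\in A_i$ lies in $e_i+b_v-u_v$ missing pairs. The numbers $\gamma_i$ of missing pairs meeting $A_i$ satisfy
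\begin{equation}\label{eq:gam}
\gamma_i\ge0,\qquad\gamma_{i-1}+\gamma_{i+1}\le\gamma_i+\gamma_{i+2}+\gamma_{i+3}.
\end{equation}
The first inequality and $\sum e_i\le3$ give $e_i=O(1)$. Some $i$ has $e_{i-1}+e_{i+1}\ge\lceil2E/5\rceil=(E+1)/2$, so the second gives $2\beta+U\ge(1-o(1))a$.

Together with \eqref{eq:tH} and the hypothesis, this shows that $U=o(a)$, and that $\beta$ and $\Delta(B)$ are both $a/2+o(a)$. Let $w$ have maximum degree in $B$. For this vertex $S\le a^2/4+o(a^2)$. So, with the labels of Step 1, \eqref{eq:prof} forces
\[
(n_0,n_1,n_2,n_3,n_4)=(0,\tfrac a2,\tfrac a2,0,a)+o(a).
\]

\emph{Step 3: the exact count.} Remove $w$ from its class, and redefine $A_i,e_i,\gamma_i$ accordingly. Now $\sum e_i=E-2\le1$ and
\begin{equation}\label{eq:size}
|A_i|=m-1-2r-e_{i+2}-e_{i+3}=a+O(1).
\end{equation}
Let $B-w$ have $\beta'=o(a)$ edges and degrees $b'_v$. A vertex $v\in A_i$ lies in $e_i+b'_v-u_v$ missing pairs, plus one if it is adjacent to $w$. Hence $\gamma_i=e_i|A_i|+n_i+\sum_{v\in A_i}(b_v'-u_v)$.

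By \eqref{eq:gam}, $e_0,\dots,e_3\ge0$ and $e_4\ge-1$. If $e_0$ and $e_3$ were both positive, then $(e_0,\dots,e_4)=(1,0,0,1,-1)$, which violates $\gamma_0+\gamma_3\le\gamma_1+\gamma_2+\gamma_4$. Using the reflection that fixes $A_4$, we may assume $e_0=0$. Note that $U$ is odd, and put
\[
\xi=\beta'+n_0+n_3+(|A_4|-n_4)+\max\{e_1,e_2\}+(U-1)=o(a).
\]
We have $|\gamma_1+\gamma_3-\gamma_2-\gamma_4|\le\gamma_0=O(\xi)$. By \eqref{eq:size}, this says that
\[
n_1-n_2=(e_2+e_4+1-e_1-e_3)a+O(\xi+1).
\]
The integer in parentheses must vanish, so $n_1-n_2=O(\xi+1)$. If $\xi=0$, then $\gamma_0=0$ and $|A_3|=|A_4|$, and the same computation gives $|n_1-n_2|\le U=1$.

Let $j=\lfloor r/4\rfloor$, so $3r-m=2j$ and $j=a/2+O(1)$. As $w$ has degree at least $r$, \eqref{eq:size} gives
\[
n_1+n_2\ge2j+1+e_1+e_2+(|A_4|-n_4)-n_0-n_3 .
\]
The number of triangles through $w$ that meet $A_1$ and $A_2$ is at least
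\[
\max\{n_1(n_2-e_1-1),\,n_2(n_1-e_2-1)\}-2\beta'.
\]
If $\xi=0$, this is at least $j^2$ and we are done. If $\xi\ge1$, it is at least
\[
j^2+j\bigl(\max\{e_1,e_2\}+|A_4|-n_4-n_0-n_3\bigr)-O(\xi^2).
\]
Each bad edge of $H-w$ lies in at least $(1-o(1))a$ triangles of $H-w$ with no other bad edge. Each edge from $w$ to $A_0\cup A_3$ lies in $(1-o(1))a$ triangles meeting $A_4$. All these triangles are distinct, so $t(H)+\frac a{10}(U-1)\ge j^2+(\frac1{10}-o(1))a\xi\ge j^2$.
\end{proof}

\section{Critical pairs}\label{Sec:5}

We need the triangle removal lemma \cite{RS}, which says that a graph with $N$ vertices and $o(N^3)$ triangles becomes triangle-free after deleting $o(N^2)$ edges. We also need the following theorem of H\"aggkvist.

\begin{theorem}[\cite{H82}]\label{Thm:H}
Every triangle-free graph with $N$ vertices and minimum degree greater than $3N/8$ is homomorphic to $C_5$.
\end{theorem}

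\noindent{\bf Proof of Theorem \ref{Thm:Main2}.}
The upper bound was proved in Section \ref{Sec:4}, and it remains to refute \eqref{eq:contra}. Passing to a subsequence, we may assume that either $q=o(D)$ or $q\ge cD$ for a fixed $c>0$.

\medskip\noindent{\bf Case 1: $q=o(D)$.}
The number of ordered induced paths on three vertices in $M$ is
\[
\sum_vd_v^2-T(M)\le r(D^2-r^2)+\df(M)=o(D^3).
\]
We form classes by min-wise hashing \cite{B97}: order the vertices at random, and group them by the first element of their closed neighborhoods. Two vertices $u,v$ are grouped together with probability $|N[u]\cap N[v]|/|N[u]\cup N[v]|$, and the denominator is at least $D-\Lambda\ge D/3$. Call a pair \emph{wrong} if it is adjacent and separated, or non-adjacent and together. The expected number of wrong pairs is $O(1/D)$ times the number of induced paths. So some grouping has $o(D^2)$ wrong pairs.

Its groups $K$ satisfy $\sum_K|K|\cdot\bigl||K|-D\bigr|=o(D^2)$. Thus the groups of size less than $D/2$ cover $o(D)$ vertices, and there are exactly $p+1$ other groups. It follows that some partition into $p+1$ classes has $\beta=o(D^2)$.

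Choose a partition into $p+1$ classes with $\beta$ minimum, labeled so that $s_1\ge s_2\ge\cdots$. With $\nu=\sum_i(-s_i)^+$ we have $\nu D\le2\beta$, so $\sum|s_i|=o(D)$. By minimality, each $v$ has at least $b_v$ non-neighbors in every other class. Lemmas \ref{Lem:part} and \ref{Lem:R}, with $W=\emptyset$, give
\begin{equation}\label{eq:c1}
\Phi\ge\Psi+(\tfrac12-o(1))D\bigl(\max\{\beta,\nu D\}+\Lambda-\omega\bigr).
\end{equation}
Let $\chi(x)=Dx^2-\frac23x^3$. Then $\Psi=2\chi(s/2)-\sum\chi(s_i)\ge\Psi^*-o(D^2)\nu$, where
\[
\Psi^*=2\chi\Bigl(\frac{s+\nu}2\Bigr)-\sum_i\chi(s_i^+).
\]
Put $\ell=s_1-\sum_{i\ge2}s_i^+$, $\Pi=\sum_{2\le i<j}s_i^+s_j^+$ and $D'=D-s-\nu$. If $\ell\le0$, then $\Psi^*\ge0$, because $\chi(x)/x$ increases on $(0,D/2]$. If $\ell>0$, the identity $\chi(x+y)-\chi(x)-\chi(y)=2xy(D-x-y)$ gives $\Psi^*\ge D'(2\Pi-\ell^2/2)$. Moreover, $\sum_{v\in V_1}c_v\le\sum_{v\notin V_1}c_v$ gives $D'\ell\le2\Pi+2\beta+\Lambda$. Since $\ell=o(D)$, for $\ell>0$ we obtain
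\[
\Phi\ge(\tfrac12-o(1))D\bigl(\Pi+\max\{\beta,\nu D\}+\Lambda\bigr)-D\ge(\tfrac14-o(1))D^2 .
\]
For either sign of $\ell$ we have $\Phi\ge(\frac12-o(1))\nu D^2-D$. So $\nu=0$ by \eqref{eq:up}.

Suppose $q\ge1$. Then $\Phi=o(D^2)$ by \eqref{eq:up}. Hence $\ell\le0$, all $s_i$ lie in $[0,q]$, and $\beta=o(D)$. We can write
\[
\Psi=2\chi(s/2)-\frac sq\chi(q)+\sum_is_i(q-s_i)\Bigl(D-\frac23(q+s_i)\Bigr).
\]
If $(s_i)\ne(q,q,1,0,\dots,0)$, then $q\ge2$ and at least two $s_i$ lie strictly between $0$ and $q$. Then $\Phi\ge\Psi\ge\Psi_3+(1-o(1))D(q-1)$, contrary to \eqref{eq:up}. So $(s_i)=(q,q,1,0,\dots,0)$, contrary to Lemma \ref{Lem:three}.

Suppose $q=0$. Then $(s_i)=(1,0,\dots,0)$, and \eqref{eq:c1} gives $2\beta+\Lambda\le r+o(D)$. Let $w$ have maximum degree in $B$, and label the classes so that $w\in V_1\cup V_2$. By \eqref{eq:bal2}, $\beta_1+U_2=o(D)$. So if $b_w>h$, then $w\in V_2$ and $u_w=o(D)$. The vertex $w$ has $r+u_w$ non-neighbors in $V_1\cup V_2$, so minimality gives $2b_w\le r+u_w$. This contradicts Lemma \ref{Lem:two}.

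\medskip\noindent{\bf Case 2: $q\ge cD$.}
Lemma \ref{Lem:peel} holds along every sequence, so one threshold for $D$ serves all graphs of deficit at most $\df(M)=O(D^2)$. Apply it $p-1$ times, removing sets $V_3,\dots,V_{p+1}$, and let $W$ be the remainder. Deficits are nonnegative, so at every stage the removed sets satisfy
\[
\sum_j|s_j|=O(1),\qquad\beta_R=O(D).
\]
In particular, the residue of the order changes by $O(1)$ in total, and the lemma remains applicable.

By \eqref{eq:c}, $O(D)$ edges join different classes. Simultaneously move each vertex to a class in which it has the most neighbors. Only $O(1)$ vertices move, so the bounds above persist. Now each vertex has at most $O(1)$ more neighbors in any other class than in its own.

Put $\sigma=\sum_{j\ge3}s_j$ and $H=\overline{M[W]}$. For $v\in W$ put $u_v=\lambda_v+\sum_jx_{vj}$, and let $U=\sum_{v\in W}u_v=O(D)$. The graph $H$ has order $m+\sigma$ and degrees $r+\sigma+u_v$. By \eqref{eq:p1} and Lemmas \ref{Lem:part} and \ref{Lem:R},
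\begin{equation}\label{eq:coarse}
\begin{split}
\Phi\ge{}&\Psi'+t(H)+\frac12\sum_{v\in W}\Bigl(u_v(s-\sigma-u_v)-\sum_jx_{vj}^2\Bigr)\\
&+(\tfrac12-o(1))D\max\{\beta_R,\nu D\}+\tfrac{r-1}2(\Lambda-\omega),
\end{split}
\end{equation}
where $6\Psi'=r^3-(r+\sigma)^3+\sum_j(D^3-\psi(s_j))=3(D^2-r^2)\sigma+O(D)$. It follows that $t(H)=O(D^2)$.

After deleting $o(D^2)$ edges and $o(D)$ vertices, $H$ becomes triangle-free with minimum degree at least $r-o(D)\ge(\frac25-o(1))m$. Theorem \ref{Thm:H} maps this graph to $C_5$. If a fiber is empty, the graph is bipartite. Otherwise any two non-consecutive fibers have total size at least $r-o(D)$, which forces $r=(\frac25+o(1))m$ and all fibers to have size $m/5+o(D)$. Along a subsequence, one of the following therefore holds.
\begin{itemize}
\item[(A)] A maximum cut $V_1,V_2$ of $H$ misses $o(D^2)$ edges. With this cut, $\beta=o(D^2)$ and $2b_v\le r+\sigma+u_v$ for all $v\in W$.
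\item[(B)] $q=D/6+o(D)$, and $H$ differs in $o(D^2)$ pairs from a balanced blow-up of $C_5$.
\end{itemize}

Next we find the sizes of $V_3,\dots,V_{p+1}$. Comparing the degree sums of $H$ inside and outside the neighborhood of $v$ shows that $v$ lies in at least $r(u_v-q)-O(D)$ triangles of $H$. Only $O(1)$ vertices have $u_v>q$, so $t(H)\ge r\sum(u_v-q)^+-O(D)$. Also $\sum_jx_{vj}^2\le u_v\min\{u_v,D-u_v+O(1)\}$. Hence \eqref{eq:coarse} gives
\begin{equation}\label{eq:first}
\Phi\ge\tfrac12(D^2-r^2)\sigma+\tfrac12D\max\{\beta_R,\nu D\}+\tfrac r2\Lambda+\sum_{v\in W}\zeta(u_v)-o(D^2),
\end{equation}
where $\zeta(u)=r(u-q)^++u(q-\min\{u,D/2\})$. This function equals $u(q-u)$ on $[0,q]$, equals $(u-q)(r-u)$ on $[q,D/2]$, and increases afterwards. So it is nonnegative.

As $\sigma\ge-\nu$, we get $\Phi\ge\frac12r^2\nu-o(D^2)$, and so $\nu=0$ by \eqref{eq:up}. Since $\frac12(D^2-r^2)=\Psi_3+O(D)$, the second bound in \eqref{eq:up} gives $\sigma\le1$.

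\smallskip\noindent\emph{Subcase 2.1: $\sigma=1$.} Say $s_3=1$. By \eqref{eq:first} and \eqref{eq:up}, $2q(r+q)\le h(h-q)+o(D^2)$. This forces $q\le D/12$, so (A) holds. The same two inequalities give
\[
\tfrac12D\beta_R+\sum_{v\in W}\zeta(u_v)\le\tfrac12q^2+o(D^2).
\]
Hence $\beta_R\le D/100$ and all $u_v\le2q$, so $\Delta(B)\le D/2$. By \eqref{eq:bal}, $|l|(r+1)\le D+2\beta+\Lambda$, and in particular $l=o(D)$. Now \eqref{eq:fine}, \eqref{eq:psi} and \eqref{eq:heavy} give
\[
\Phi\ge\Psi_3+(\tfrac14-o(1))D(\beta+\Lambda)-o(D^2).
\]
By \eqref{eq:up}, $\beta+\Lambda\le D/70$, and therefore $|l|<2$. As $l$ is even, $s_1=s_2=q$. This contradicts Lemma \ref{Lem:three}.

\smallskip\noindent\emph{Subcase 2.2: $\sigma=0$.} Here $s_j=0$ for all $j\ge3$, and $U\le2\beta_R+\Lambda$. By \eqref{eq:first} and \eqref{eq:up}, we have $\beta_R<h$, and
\[
\zeta(u_v)+\tfrac14Du_v\le h(h-q)+o(D^2)\qquad\text{for all }v\in W.
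\]
The function $\zeta(u)+Du/4$ increases for $u\ge D/4$, and its value at $D/4$ is $h(h-q)+qD/4+O(D)$. Hence all $u_v\le D/4$. If (A) holds, this contradicts Lemma \ref{Lem:two}.

So (B) holds. Put $a=m/5$ and $\mu=\beta_R+(\Lambda-\omega)/2$. Then $U\le2\mu+\omega$ and $(D,r,q)=(3a,2a,a/2)+o(a)$. If $\mu=0$, the classes $V_j$ are components $K_D$, and $\Phi=t(H)+\omega q$ by \eqref{eq:p1}. If $\mu\ge1$, then \eqref{eq:coarse} gives
\[
\Phi\ge t(H)+(q-\tfrac D4)U+(\tfrac12-o(1))D\mu\ge t(H)+(1-o(1))a\mu-\tfrac a4 .
\]
In both cases,
\[
\Phi\ge t(H)+\tfrac a2U-o(a^2)\qquad\text{and}\qquad\Phi\ge t(H)+\omega q+\tfrac a{10}(U-\omega).
\]
If $2m<5r$, then $\tau_1=(\frac12+o(1))a^2$, and Lemma \ref{Lem:five}(a) contradicts \eqref{eq:contra}. Otherwise $\omega=1$ and $\tau_1=(\frac14+o(1))a^2$. The first inequality then lets us apply Lemma \ref{Lem:five}(b), and the second gives $\Phi\ge q+\tau_1$. This contradicts \eqref{eq:contra} and completes the proof.\hfill$\blacksquare$

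\section{Concluding remarks}

Let $t(n,\delta)$ be the minimum number of triangles in an uncolored graph of order $n$ and minimum degree at least $\delta$. The coloring used in our examples shows that $t(n,\delta)\ge rt(n,\delta)+\omega$. The examples give equality wherever we have determined $rt(n,\delta)$. So our theorems also determine $t(n,\delta)$ for those pairs, and they give the bound $t(n,\delta)\ge g_0$ conjectured in \cite{Lo12} for every $\delta>n/2$.

Chen et al.\ \cite{CGLTY} found the maximum number of triangles in a $(D-1)$-regular graph of order $n=pD+r$, except when $D$ is odd, $r$ is even and $3r>2D$. For $p\ge2$ these are exactly the critical pairs with $\omega=0$, and for them our examples are regular. Taking complements in Theorem \ref{Thm:Main2}, the maximum for $p\ge2$ and $D\ge D_0$ is
\[
\tfrac16\bigl(pD^3+r^3-n(3D-2)\bigr)-\min\{\tau_1,\tau_2\}.
\]
The case $p=1$ follows from \cite{HHMX}, so this problem is now solved for all large degrees.

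We have not determined $rt(n,\delta)$ for all critical pairs with $n-\delta<D_0$, and our proof does not give a usable value of $D_0$. For these pairs we know that $0\le rt(n,\delta)-g\le\min\{\tau_1,\tau_2\}\le D^2/4$.

\begin{prob}
Does equality hold in Theorem \ref{Thm:Main2} for every critical pair?
\end{prob}

\end{document}
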